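# Ricci–DeTurck flow from unbounded metrics of small mean oscillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu and Lee constructed the Ricci–DeTurck flow from metrics that are bi-Lipschitz to a background metric and have small local $W^{1,n}$ energy, with a threshold depending on the bi-Lipschitz constant. We remove the bi-Lipschitz hypothesis and obtain a threshold depending only on the dimension. This follows from a well-posedness theorem for measurable metrics under an affine-invariant mean oscillation condition, which involves no derivatives and no pointwise bounds. The condition is also necessary for the estimates we prove.

## 1. Introduction

Throughout, $(M^n,h)$ is complete, $n\ge2$, and $\tilde\nabla$ is its connection. All $\tilde\nabla^k\mathrm{Rm}(h)$ are bounded, and $h$ is scaled so that the bounds are at most $1$ for $k\le5$. No injectivity radius bound is assumed. The Ricci–DeTurck flow is
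$$\partial_tg=-2\,\mathrm{Ric}(g)+\mathcal L_Wg,\qquad W^k=g^{pq}\big(\Gamma(g)^k_{pq}-\Gamma(h)^k_{pq}\big).\tag{1}$$

### Known results

Simon [16] solved (1) for data that are $L^\infty$-close to $h$; see also Koch–Lamm [7] and Litzinger–Simon [13]. Lamm–Simon [9] treated bi-Lipschitz $W^{2,2}$ metrics in dimension four. Chu–Lee [3, Theorem 1.1] proved existence, with estimates and $W^{1,n}_{\rm loc}$ convergence to $g_0$, when $n\ge 3$ and
$$\Lambda_0^{-1}h\le g_0\le\Lambda_0h,\qquad \sup_x\operatorname{avg}_{B_h(x,1)}|\tilde\nabla g_0|_h^n<\varepsilon_0(n,\Lambda_0)^n .$$
They assume $|\mathrm{Rm}(h)|\le1$ and begin by replacing $h$ with a nearby metric whose curvature derivatives are bounded. Lee–Liu [11] treated bi-Lipschitz metrics with a Morrey condition on $\tilde\nabla g_0$. The recent work of Lee–Litzinger–Simon [10] at critical regularity rests on the Chu–Lee theorem.

All these results assume two-sided pointwise bounds, together with either $L^\infty$-closeness or a weak derivative. In dimension two, Topping–Yin [17] treat much rougher conformal data by methods special to surfaces.

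### New results

For inner products $A,B$ on a vector space, put
$$d(A,B)=\min\{\rho\ge0:e^{-\rho}B\le A\le e^\rho B\},\qquad \bar d=\min(d,1).$$
Given an inner product $A$ on $T_xM$ and $t>0$, choose a linear map $\iota:\mathbb R^n\to T_xM$ with $\iota^*A=tI$. The associated *chart* is $\Phi=\exp^h_x\circ\,\iota$; it need not be injective. For a metric $a$ we write $\hat a=t^{-1}\Phi^*a$, and for a time-dependent family we write $\hat a(s)=t^{-1}\Phi^*a(st)$. Thus $B_1\subset\mathbb R^n$ corresponds to the $A$-ellipsoid of radius $\sqrt t$.

**Definition.** Let $\Lambda\ge1$ and $0<T\Lambda^2\le\varepsilon$. A measurable, a.e. positive definite metric $g_0$ is *$(\varepsilon,T,\Lambda)$-flat* if there are inner products $A_t(x)$ on $T_xM$, for $x\in M$ and $0<t\le T$, such that $d(A_T,h)\le\log\Lambda$ and, in the chart of each pair $(A_t(x),t)$,

- **(F1)** $d(\hat A_s(z),I)\le\varepsilon$ for $z\in B_1$ and $\frac12\le s\le1$;
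- **(F2)** $\operatorname{avg}_{B_1}\bar d(\hat g_0,I)^2\le\varepsilon^2$.

We call $A$ a *model* of $g_0$, and refer to this chart as the chart $(x,t)$. No regularity of $A$ is required. The ellipsoids may become arbitrarily eccentric as $t\to0$.

Constants $C,c>0$ depend only on $n$. Constants $C_k$ may also depend on $k$ and, for $k\ge3$, on the curvature bounds of $h$.

**Theorem A.** There are $0<\varepsilon_n<\delta_n$, depending only on $n$, with the following property. If $g_0$ is $(\varepsilon,T,\Lambda)$-flat with model $A$ and $\varepsilon\le\varepsilon_n$, then (1) has a smooth complete solution $g$ on $M\times(0,T]$ such that:

(a) $d(g(t),A_t)\le C\varepsilon$. If $\Lambda_0^{-1}h\le g_0\le\Lambda_0h$, then also $d(g(t),h)\le\log\Lambda_0+C\varepsilon$.

(b) $|\tilde\nabla^kg(t)|_{g(t)}\le C_k\varepsilon t^{-k/2}$ for $k\ge1$, and $|\mathrm{Rm}(g(t))|\le C\varepsilon/t$.

(c) In every chart, $\int_0^1\int_{B_{1/2}}e(\hat g)\le C\varepsilon^2$, where $e(\hat g)=|\partial\hat g|^2\,\mathbf 1_{\{d(\hat g,I)<1\}}$.

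(d) As $t\to0$, $g(t)^{\pm1}\to g_0^{\pm1}$ in $L^p_{\rm loc}$ for $1\le p\le c/\varepsilon$. The convergence is in $C^\infty_{\rm loc}$ on any open set where $g_0$ is a smooth metric.

(e) Let $g',g''$ be smooth solutions on $M\times(0,S]$, $S\le T$, that stay within $d$-distance $\delta_n$ of $A_t$. Suppose they converge locally in measure to metrics $g_0',g_0''$. Then
$$\sup d(g',g'')\le C\operatorname{ess\,sup}d(g_0',g_0'').$$
In particular, $g$ is unique in this class. It does not depend on the choice of model.

The next two theorems give concrete classes of flat metrics. In both we assume
$$\sup_x\operatorname{avg}_{B_h(x,1)}d(g_0,h)\le L<\infty.\tag{2}$$
The number $L$ affects the existence time but not the smallness threshold.

Regard a metric $g$ as an endomorphism using $h$, and put $X(g)=g^{-1/2}(\tilde\nabla g)g^{-1/2}$. Then $|X(g)|_h^2=\sum_a|\tilde\nabla_{e_a}g|_g^2$ for an $h$-orthonormal frame.

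**Theorem B.** Let $g_0,g_0^{-1}\in W^{1,1}_{\rm loc}$. Suppose that (2) holds and
$$\sup_x\big(\operatorname{avg}_{B_h(x,1)}|X(g_0)|_h^n\big)^{1/n}\le\varepsilon\le c .$$
Then $g_0$ is $(C\varepsilon,T,\Lambda)$-flat, with $T,\Lambda$ depending only on $n,L,\varepsilon$, so Theorem A applies. Moreover $X(g(t))\to X(g_0)$ in $L^n_{\rm loc}$, and
$$\sup_x\big(\operatorname{avg}_{B_h(x,1)}|X(g(t))|_h^n\big)^{1/n}\le C\varepsilon\qquad\text{for }t\le T'(n,L,\varepsilon).$$

For bi-Lipschitz data, $|X(g_0)|_h\le\Lambda_0|\tilde\nabla g_0|_h$, and the convergence above gives $W^{1,n}_{\rm loc}$ convergence. So Theorem B extends the Chu–Lee theorem to unbounded metrics, with a counterpart of each of its conclusions.

If $M$ is closed, **every** metric with $g_0^{\pm1}\in W^{1,1}$ and $X(g_0)\in L^n$ satisfies the hypotheses after $g_0$ and $h$ are scaled by a large common factor. An example on the torus is $g_0=\exp(\phi S)$, where $S$ is any constant symmetric matrix and $\phi\in W^{1,n}$ is unbounded above and below on every open set.

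For the second class, let $\mathbb B_r\subset T_xM$ be the $h$-ball about $0$. Regard $G_x=\exp_x^*g_0$ as a map from $\mathbb B_1$ to the inner products on $T_xM$. For $r_0\le1$ put
$$[g_0]_{r_0}=\sup_x\ \sup_{\text{balls }B\subset\mathbb B_{r_0}}\ \inf_m\ \operatorname{avg}_Bd(G_x,m).$$

**Theorem C.** Suppose that (2) holds and that the ratio of the largest to the smallest eigenvalue of $g_0$ relative to $h$ is at most $K$ a.e. If
$$(1+\log K)\,[g_0]_{r_0}\le\varepsilon\le c,$$
then $g_0$ is $(C\varepsilon,T,\Lambda)$-flat, with $T,\Lambda$ depending only on $n,L,\varepsilon,r_0$.

This covers metrics $L^\infty$-close to $h$, and all bi-Lipschitz VMO metrics on closed manifolds. On $\mathbb R^n$, for small $\kappa>0$, it covers the unbounded metric $\min(|x_1|,1)^{-\kappa}I$. It also covers $(2+\sin(\kappa\log|x_1|))I$, which is neither in $W^{1,1}_{\rm loc}$ nor uniformly close to a continuous metric.

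**Theorem D (sharpness).**

(i) Let $A$ satisfy all requirements of the Definition except (F2), with $\varepsilon\le c$. Let $g$ solve (1) on $(0,T]$, with $d(g(t),A_t)\le\varepsilon$ and $\int_0^1\int_{B_{1/2}}e(\hat g)\le\varepsilon^2$ in every chart. If $g(t)$ converges locally in measure to a metric $g_0$, then (F2) holds with $C\varepsilon$.

(ii) For $n\ge4$, the factor $1+\log K$ in Theorem C cannot be replaced by a function that is $o(\log K)$.

**Method.** Carleson estimates like (c) are central to the rough-data theory of Koch–Tataru [8], Koch–Lamm [7] and Wang [18]. Here (1) is not uniformly parabolic as $t\to0$, so there is no fixed heat operator to perturb. We instead cut off the energy in the space of metrics. A covering argument bounds the resulting error by $C\varepsilon^2$ times the Carleson constant itself, and this closes the estimate.

## 2. The geometry of a model

The distance $d$ is invariant under linear isomorphisms, and its balls are convex. It is comparable to the Euclidean distance on $d$-bounded sets of matrices. The endpoints of a path are at distance at most $\int|\dot A|_A$.

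From now on $\varepsilon$ is small in terms of $n$, and $|E|$ denotes outer Lebesgue measure. Lemma 1 does not use (F2).

**Lemma 1.** (a) The number $\lambda_t=\sup_Me^{d(A_t,h)}$ satisfies $\lambda_t\le e^\varepsilon\Lambda(T/t)^{2\varepsilon}$. Each chart is a local diffeomorphism on $B_{10}$. There $d(\hat h(z),\hat h(0))\le C\varepsilon$, and the Christoffel symbols $\Gamma$ of $\Phi^*\tilde\nabla$ satisfy $\|\Gamma\|_{C^k}\le C_k\varepsilon$.

(b) In the chart $(x,t)$, let $z\in B_1$ and $s\in(0,1]$ satisfy $d(\hat A_s(z),I)\le3$. Then on $B_1$ the chart $(\Phi(z),st)$ equals $\Phi\circ\psi$, where $\psi(0)=z$ and $s^{-1/2}\psi$ is $5$-bi-Lipschitz. In particular $B(z,\sqrt s/10)\subset\psi(B_{1/2})$. If $\check a$ denotes a metric $a$ in the new chart, then
$$|d(\check a,I)-d(\hat a\circ\psi,\hat A_s(z))|\le C\varepsilon.\tag{3}$$
If $a$ is smooth, then wherever $d(\check a,I)\le1$,
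$$\sqrt s\,|\partial\hat a|\circ\psi\le C(|\partial\check a|+\varepsilon).\tag{4}$$

*Proof.* (a) Iterating (F1) at $z=0$ bounds $\lambda_t$. Hence $t\lambda_t^2\le2\varepsilon(t/T)^{1/2}$. In $h$-normal coordinates on $\mathbb B_1$, the Christoffel symbols vanish at $0$ and their derivatives are controlled by the curvature bounds [4]. We have $|\iota|^2\le t\lambda_t$ and $|\iota^{-1}|^2\le\lambda_t/t$. Thus $\Gamma(0)=0$ and, for $k\ge1$,
$$|\partial^k\Gamma|\le C_k|\iota^{-1}||\iota|^{k+2}\le C_kt\lambda_t^2.$$
Also $d(\hat h(z),\hat h(0))\le C|\iota z|^2$.

(b) The map $\Phi$ preserves geodesics. So $\psi(w)=\exp_z^\Gamma(\sqrt sPw)$, where $P^*\hat A_s(z)=I$ and hence $\|P^{\pm1}\|\le e^{3/2}$. The geodesic equation and (a) give $D\psi=\sqrt s(P+O(\varepsilon))$ and $|D^2\psi|\le C\varepsilon s$. The claims follow from $\check a=s^{-1}\psi^*\hat a$. ∎

**Lemma 2 (covering).** Fix a chart and let $C\varepsilon\le\rho\le1$. Let $Z\subset B_{3/4}\times(0,1]$ be a set on which $\rho\le d(\hat A_s(z),I)\le2$. Then $Z$ is covered by countably many boxes
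$$Q_i=B(z_i,\sqrt{s_i}/10)\times(0,s_i],\qquad s_i\le1,$$
such that $(z_i,s_i')\in Z$ for some $s_i'\in[s_i/2,s_i]$, and
$$\sum_is_i^{n/2}\le C\,|\{z\in B_1:d(\hat g_0,I)\ge\rho/2\}|\le C\varepsilon^2/\rho^2.$$

*Proof.* To $(z,s')\in Z$ attach the ball $B(z,\sqrt s/20)\subset B_1$, where $s$ is $s'$ rounded up to a power of $2$. For $s=1,\frac12,\frac14,\dots$ in turn, select a maximal family of these balls that are disjoint from each other and from those already selected. Every attached ball meets a selected ball that is at least as large. So the boxes cover $Z$.

By (F2) in the chart $(\Phi(z_i),s_it)$, by (3), and by Chebyshev's inequality, $d(\hat g_0,\hat A_{s_i}(z_i))\le C\varepsilon$ on at least half of the $i$-th selected ball. There $d(\hat g_0,I)\ge\rho/2$. Sum over $i$ and apply (F2). ∎

**Lemma 3.** (a) In any chart, $A^*(z)=\sup_{0<s\le1}d(\hat A_s(z),I)$ satisfies
$$|\{z\in B_{3/4}:A^*>k\}|\le Ce^{-ck/\varepsilon}\qquad(k\ge0).$$

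(b) For a.e. $x$, we have $\sup_td(A_t(x),h)<\infty$ and $\limsup_{t\to0}d(A_t(x),g_0(x))\le\varepsilon$.

(c) Two models $A,A'$ of $g_0$ with constant $\varepsilon$ satisfy $d(A_t,A'_t)\le C\varepsilon$ whenever both are defined.

*Proof.* (a) We adapt the John–Nirenberg stopping argument [6]. Let $\mu(k)$ be the supremum of the left side over all charts. Put $\rho=N\varepsilon$, with $N$ a large dimensional constant.

For $z\in B_{3/4}$ with $A^*(z)>\rho+\varepsilon$, let $s(z)$ be the largest number $s=2^{-j}$ with $d(\hat A_s(z),I)>\rho$. By (F1), $d(\hat A_s(z),I)\le\rho+\varepsilon$ for all $s\ge s(z)$. Apply Lemma 2 to the set of all $(z,s(z))$, and let $\psi_i$ be the map of Lemma 1(b) at $(z_i,s_i)$.

If $(z,s(z))\in Q_i$, then $z=\psi_i(w)$ with $w\in B_{1/2}$. Use the preceding bound for $s\ge s_i$ and (3) for $s\le s_i$. This gives $A^*(z)\le\check A^*(w)+\rho+C\varepsilon$. Therefore
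$$\mu(k+\rho+C\varepsilon)\le CN^{-2}\mu(k)\le\tfrac12\mu(k),$$
and (a) follows by iteration.

(b) The first claim follows from (a). At such a point $x$, the ellipsoids $\iota(B_1)$ shrink to $0$ with bounded eccentricity. If $g_0$ is also approximately continuous at $x$, then (F2) gives the second claim.

(c) If $d(A_t(x),A_t'(x))\le1$, the two ellipsoids overlap in a definite fraction of their volumes. Then (F2) improves the bound to $C\varepsilon$. By (F1), the distance stays below $1$ up to time $2t$. Starting from (b) and iterating proves the claim for a.e. $x$. Condition (F1) extends it to every $x$. ∎

## 3. Local estimates

In this section we work in a chart and omit hats. Equation (1) depends on $h$ only through its connection. With $\Box=\partial_s-\partial_a(g^{ab}\partial_b\,\cdot\,)$, it reads (see [15, Lemma 2.1])
$$\Box g=Q(g)(\partial g,\partial g)+R_1(g)(\Gamma,\partial g)+R_2(g)(\partial\Gamma).\tag{5}$$
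Here $Q,R_1,R_2$ are universal multilinear maps depending smoothly on $g$. Thus $|\Box g|\le C(|\partial g|^2+\varepsilon)$ wherever $d(g,I)\le1$. For smooth $F$,
$$\Box F(g)=F'(g)\Box g-g^{ab}F''(g)(\partial_ag,\partial_bg).$$
Hence there is a dimensional $\rho_0\in(0,\frac1{10})$ such that, for every constant matrix $H$ with $d(H,I)\le\rho_0$,
$$\Box|g-H|^2\le-|\partial g|^2+|g-H|^2+C\varepsilon^2\quad\text{where }d(g,I)\le4\rho_0.\tag{6}$$

Fix a smooth function $0\le\chi\le1$ on positive matrices, equal to $1$ on $\{d(\cdot,I)\le4\rho_0\}$ and supported in $\{d(\cdot,I)<\frac12\}$. Put
$$F_H(g)=\chi(g)|g-H|^2+1-\chi(g).$$
This is comparable to $\bar d(g,H)^2$. With no restriction on the size of $g$, we have
$$\begin{aligned}\Box F_H(g)&\le-e(g)+C|\partial g|^2\mathbf 1_{\{4\rho_0\le d(g,I)\le1\}}+CF_H(g)+C\varepsilon^2,\\ |\partial(F_H(g))|^2&\le CF_H(g)\,e(g).\end{aligned}\tag{7}$$

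We use Moser's estimate ([14]; [12, Chapter VI]) in the following form. If the coefficients of $\Box$ are measurable with $d(g,I)\le1$, and $v\ge0$ is a continuous weak subsolution on $B_{1/2}\times[\frac34,1]$, then
$$v(0,1)\le C\int_{3/4}^1\int_{B_{1/2}}v.\tag{8}$$

**Lemma 4.** There is $\delta_1(n)>0$ with the following property. Let $g$ be a smooth solution of (5) on $B_1\times[s_1,1]$, where $s_1\ge0$. Suppose $d(g,I)\le\theta$ with $\varepsilon\le\theta\le\delta_1$.

(i) If $s_1=\frac12$, then $|\partial^kg|\le C_k\theta$ on $B_{3/4}\times[\frac34,1]$ for $k\ge1$.

(ii) All derivatives of $g$ on $B_{3/4}\times[s_1,1]$ are bounded in terms of $n$ and bounds for the derivatives of $g(s_1)$ and $\Gamma$.

*Proof.* This is the Bernstein argument of Shi [15] and Simon [16]. For $\mathcal P=\partial_s-g^{ab}\partial_a\partial_b$, equation (5) gives
$$\mathcal P|g-I|^2\le-|\partial g|^2+C,\qquad\mathcal P|\partial g|^2\le-|\partial^2g|^2+C|\partial g|^4+C.$$
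Put $\Psi=(\delta_1+|g-I|^2)|\partial g|^2$. The cross term in $\mathcal P\Psi$ is at most
$$C\delta_1|\partial g|^2|\partial^2g|\le\delta_1|\partial^2g|^2+C\delta_1|\partial g|^4.$$
So $\mathcal P\Psi\le-\Psi^2+C$ for small $\delta_1$. For a spatial cutoff $\eta$, apply the maximum principle to $(s-s_1)\eta^2\Psi$ in case (i), and to $\eta^2\Psi$ in case (ii). This bounds $\partial g$. The local $W^{2,1}_p$ and Schauder estimates [12] then bound all higher derivatives.

In case (i), $g-I$ now solves a linear system with scalar principal part and controlled coefficients. Its source term $R_2(g)(\partial\Gamma)$ is $O(\varepsilon)$ in every $C^k$. The linear interior estimates give the factor $\theta$. ∎

## 4. The a priori estimate

Let $\delta\le\min(\rho_0,\delta_1/2)$ and $\varepsilon\le\delta$. The constants $C$ below do not depend on $\delta$. We fix $\delta=\delta_n$ in Section 6, and choose $\varepsilon_n$ after that.

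**Proposition 5.** Let $0<\sigma<S\le T$. Let $g$ be a smooth solution on $M\times[\sigma,S]$ with $\tilde\nabla g$ bounded, $d(g(t),A_t)\le\delta$, and $d(g(\sigma),A_\sigma)\le\beta$. Put
$$\mathcal E=\sup_{x\in M,\ \sigma\le t\le S}\ \int_{\sigma/t}^1\int_{B_{1/2}}e(\hat g),$$
where the integral is taken in the chart $(x,t)$. Then
$$\mathcal E\le C(\varepsilon+\beta)^2,\qquad d(g(t),A_t)\le C(\varepsilon+\beta).$$

*Proof.* The hypotheses imply $\mathcal E<\infty$. Fix a chart $(x,t)$ and put $s_0=\sigma/t$. Let $H$ be a constant matrix with $d(H,I)\le\rho_0$.

*Step 1: the error term in (7).* Let
$$Z=\{(z,s)\in B_{3/4}\times[s_0,1]:4\rho_0\le d(\hat g,I)\le1\}.$$
On $Z$ we have $3\rho_0\le d(\hat A_s(z),I)\le2$. Split $Z$ into at most $C$ pieces, on each of which the values of $\hat g$ have $d$-diameter at most $\frac14$. Apply Lemma 2, with $\rho=3\rho_0$, to one piece $Z'$. Each resulting $s_i$ is at least $s_0$.

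On $Z'\cap Q_i$ we have $d(\hat g,\hat A_{s_i}(z_i))\le\frac14+\delta+\varepsilon$. By (3), the corresponding points of the chart $(\Phi(z_i),s_it)$ satisfy $d(\check g,I)<1$. Their spatial coordinates lie in $B_{1/2}$. So (4) and a change of variables give
$$\iint_{Z'\cap Q_i}|\partial\hat g|^2\le Cs_i^{n/2}(\mathcal E+\varepsilon^2).$$
If $d(\hat g_0,I)\ge3\rho_0/2$, then $d(\hat g_0,H)\ge\rho_0/2$. Summing over $i$ and over the pieces therefore gives
$$\iint_Z|\partial\hat g|^2\le C(\mathcal E+\varepsilon^2)\int_{B_1}\bar d(\hat g_0,H)^2.$$

*Step 2: the energy inequality.* Take $\eta\in C_c^\infty(B_{3/4})$ with $\eta=1$ on $B_{1/2}$. Multiply the first line of (7) by $\eta^2$ and integrate. By the second line, the term containing $\partial\eta$ is at most $\frac12\eta^2e(\hat g)+CF_H(\hat g)$. With Step 1, we obtain for $s\in[s_0,1]$
$$\begin{aligned}\int_{B_{1/2}}\bar d(\hat g(s),H)^2+\int_{s_0}^s\int_{B_{1/2}}e(\hat g)\le{}&C\int_{B_{3/4}}\bar d(\hat g(s_0),H)^2\\&+C(\mathcal E+\varepsilon^2)\int_{B_1}\bar d(\hat g_0,H)^2\\&+C\int_{s_0}^s\int_{B_{3/4}}\big(\bar d(\hat g,H)^2+\varepsilon^2\big).\end{aligned}\tag{9}$$

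*Step 3: absorption.* Take $H=I$. Since $d(\hat g(s_0),I)\le\beta+A^*$, Lemma 3(a) bounds the first term on the right by $C(\varepsilon+\beta)^2$. By (F2), the second is at most $C\varepsilon^2(\mathcal E+\varepsilon^2)$.

For fixed $t$, let $Y(s)=\sup_x\int_{B_{1/2}}\bar d(\hat g(s),I)^2$. Cover $B_{3/4}$ by $C$ balls of radius $\frac1{10}$, and use (F1) and (3) for charts of the same scale $t$. This gives $\int_{B_{3/4}}\bar d(\hat g(s),I)^2\le C(Y(s)+\varepsilon^2)$. Now (9) and Gronwall's inequality yield
$$\sup_sY(s)+\int_{s_0}^1\int_{B_{1/2}}e(\hat g)\le C(\varepsilon+\beta)^2+C\varepsilon^2\mathcal E.$$
Take the supremum over all charts and absorb the last term. Both $\mathcal E$ and $Y$ are then at most $C(\varepsilon+\beta)^2$.

*Step 4: the pointwise bound.* On $B_1\times[\max(s_0,\frac34),1]$ we have $d(\hat g,I)\le\delta+\varepsilon$. By (6), for large $C'=C'(n)$,
$$v=\big(e^{-s}|\hat g-I|^2-C'(\varepsilon+\beta)^2(1+s)\big)_+$$
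is a weak subsolution. If $s_0>\frac34$, then $v(s_0)=0$, and we extend $v$ by zero to earlier times. By (8) and Step 3, $|\hat g(0,1)-I|\le C(\varepsilon+\beta)$. ∎

## 5. Existence: proof of Theorem A(a)–(d)

**Approximate data.** Fix $\sigma\in(0,T)$. By (F1), a partition of unity and the convexity of $d$-balls, there is a smooth metric $A'$ with $d(A',A_\sigma)\le\varepsilon$. Let $b_\sigma=g_0$ where $d(g_0,A')\le3\varepsilon$, and $b_\sigma=A'$ elsewhere. Then $d(b_\sigma,A_\sigma)\le4\varepsilon$. By Lemma 3(b), at a.e. point $b_\sigma=g_0$ for all small $\sigma$.

Using a radial mollifier $\phi_\ell$ supported in $\mathbb B_\ell$, put
$$a_\sigma(x)=\int_{T_xM}\phi_\ell(v)\,(\exp_x^*b_\sigma)(v)\,dv .$$
If $\ell^2\lambda_\sigma<\sigma$, then (F1) and convexity give $d(a_\sigma,A_\sigma)\le5\varepsilon$. In normal coordinates this mollification has a smooth kernel with uniformly bounded derivatives, so every $\tilde\nabla^ka_\sigma$ is bounded. Choose $\ell=\ell(\sigma)\to0$ so fast that $a_\sigma\to g_0$ locally in measure.

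**Approximate flows.** We use the classical short-time theorem ([15], [9, Theorem A.1]; see [3, §3] for the absence of an injectivity radius assumption). A smooth metric that is bi-Lipschitz to $h$ and has all $\tilde\nabla$-derivatives bounded generates a short-time solution with the same properties. This solution is unique in that class by the maximum principle.

Let $g_\sigma$ be the solution with $g_\sigma(\sigma)=a_\sigma$. As long as $d(g_\sigma(t),A_t)\le\delta$, Proposition 5 improves this bound to $C\varepsilon$. Lemma 4 then bounds all derivatives, by (ii) for $t\le2\sigma$ and by (i) afterwards. So the solution extends further. By (F1), it satisfies $d(g_\sigma(t),A_t)\le(C+3)\varepsilon<\delta$ for a further short time. Hence $g_\sigma$ exists on $[\sigma,T]$, with $d(g_\sigma(t),A_t)\le C\varepsilon$ and $\mathcal E\le C\varepsilon^2$.

By Lemma 4(i), along a sequence $\sigma\to0$ these flows converge in $C^\infty_{\rm loc}(M\times(0,T])$. The limit $g$ satisfies (b), (c) and the first part of (a). It is complete because $\lambda_t<\infty$.

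For the second part of (a), note that (F2) gives $d(\hat g_0,I)\le\varepsilon$ on a subset of $B_1$ of positive measure. Lemma 1(a) then gives $d(A_t,h)\le\log\Lambda_0+C\varepsilon$.

**The initial value.** Let $x$ be a point as in Lemma 3(b) at which $g_0$ is approximately continuous. In the chart $(x,t)$ take $H=\hat g_0(0)$. For small $t$ we have $d(H,I)\le\rho_0$, and
$$o_t:=\int_{B_1}\bar d(\hat g_0,H)^2\to0\qquad(t\to0).$$
Apply (9) to $g_\sigma$ and let $\sigma\to0$. This gives $\int_{B_{1/2}}\bar d(\hat g(s),H)^2\le Co_t+Cs$. Hence
$$\limsup_{s\to0}\int_{B_{1/2}}\bar d(\hat g(s),\hat g_0)^2\le Co_t.$$
Let $\nu\ge0$ be any weak-$*$ limit in $L^\infty(M)$ of $\bar d(g(t_j),g_0)^2$, where $t_j\to0$. Then $\int_{B_{1/2}}\nu\circ\Phi\le Co_t$. The ellipsoids at $x$ have bounded eccentricity, so Lebesgue differentiation gives $\nu=0$ a.e. Thus $g(t)\to g_0$ locally in measure.

By (a) and Lemma 3(a), $\sup_te^{d(g(t),h)}\in L^p_{\rm loc}$ for $p\le c/\varepsilon$. Dominated convergence gives the $L^p$ statement in (d).

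Finally, suppose $g_0$ is a smooth metric on an open set $\Omega$. By (F2), $d(A_t,g_0)\le2\varepsilon$ on each compact subset of $\Omega$ for small $t$. So $b_\sigma=g_0$ there for small $\sigma$, and $a_\sigma\to g_0$ in $C^\infty_{\rm loc}(\Omega)$. In a chart $(x,t)$ with $x\in\Omega$ and $t$ small, we have $d(\hat g_\sigma,I)\le C\varepsilon$ on all of $B_1\times[\sigma/t,1]$. Lemma 4(ii) gives derivative bounds independent of $\sigma$. This completes (d). ∎

## 6. Stability: proof of Theorem A(e)

Call the two solutions $g,g'$. Put $\omega=\sup d(g,g')\le2\delta$, and let $\omega_0$ be the essential supremum of the distance between their initial values.

By Lemma 4(i), Proposition 5 applies to each solution on $[\sigma,S]$ with $\beta=\delta$. Letting $\sigma\to0$, both satisfy $\int_0^1\int_{B_{1/2}}e\le C\delta^2$ in every chart with $t\le S$.

Work in such a chart and omit hats. Put
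$$w=g-g',\qquad q=|\partial g|+|\partial g'|+\sqrt\varepsilon,\qquad V_s=\{z\in B_{3/4}:d(g(z,s),I)\le\tfrac12\}.$$
Covering $B_{3/4}$ by charts of the same scale and using (3) and (4), we get
$$\int_0^1\int_{V_s}q^2\le C(\delta^2+\varepsilon).$$
On $V_s$ we have $|w|\le C\omega$. Subtracting the two equations (5) gives, on $V_s$,
$$\Box w=\partial_af^a+f^0,\qquad|f^a|\le Cq|w|,\qquad|f^0|\le C(q|\partial w|+q^2|w|),$$
where $f^a=(g^{ab}-g'^{ab})\partial_bg'$.

Let $\eta$ be as in Section 4, and write $\chi=\chi(g)$. Then $|\partial\chi|\le Cq$ and $|\Box\chi^2|\le Cq^2$. Integrate by parts in the terms coming from both $\partial_sw$ and $\partial_s\chi^2$:
$$\begin{aligned}\frac d{ds}\int\eta^2\chi^2|w|^2&\le\int_{V_s}\Big(-c\eta^2\chi^2|\partial w|^2+C\eta\chi|\partial w|(1+q)|w|+C(1+q)^2|w|^2\Big)\\&\le C\int_{V_s}(1+q^2)|w|^2.\end{aligned}\tag{10}$$

For fixed $t$, put $Y(s)=\sup_x\int_{B_{1/2}}d(g(s),g'(s))^2$. Covering gives $\int_{V_s}|w|^2\le CY(s)$. Where $\chi\ne1$ we have $A^*>3\rho_0$, so by Lemma 3(a) this part of $B_{1/2}$ has measure at most $C\varepsilon$. Integrate (10), using bounded convergence at $s=0$:
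$$Y(s)\le C\omega_0^2+C(\delta^2+\varepsilon)\omega^2+C\int_0^sY.$$
Gronwall's inequality removes the last term.

On $B_{3/4}\times[\frac34,1]$, Lemma 4(i) gives $|\Box w|\le C(|w|+|\partial w|)$, and hence $\Box|w|^2\le C|w|^2$. By (8), $|w(0,1)|^2\le C\sup Y$. Taking the supremum over all charts,
$$\omega^2\le C\omega_0^2+C(\delta^2+\varepsilon)\omega^2.$$
For small $\delta=\delta_n$ this gives $\omega\le C\omega_0$. Independence of the model now follows from (a) and Lemma 3(c). ∎

## 7. Sobolev and BMO metrics are flat

For every measurable $f\ge0$ on $M$,
$$\int_{\mathbb B_1}f\circ\exp_x\le C\operatorname{avg}_{B_h(x,1)}f.\tag{11}$$
To see this, let $N_r(y)$ count the preimages of $y$ in $\mathbb B_r$. The map $\exp_x$ is a local diffeomorphism on $\mathbb B_\pi$. Lifting a path of length less than $2$ shows that $N_1(y)\le N_3(y')$ for all $y,y'\in B_h(x,1)$. Integrating in $y'$ gives $N_1(y)\operatorname{vol}B_h(x,1)\le C$. Now (11) follows from the area formula.

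**Lemma 6.** Assume (2), and let $r_0\le1$. Suppose that for each $x$ and each $r=2^{-j}r_0$, $j\ge0$, there is an inner product $m=m(x,r)$ with
$$\operatorname{avg}_E\bar d(G_x,m)^2\le\varepsilon^2$$
both for $E=\mathbb B_r$ and for $E$ the largest $m$-ball about $0$ contained in $\mathbb B_r$. Then $g_0$ is $(C\varepsilon,T,\Lambda)$-flat, with $T,\Lambda$ depending only on $n,L,\varepsilon,r_0$.

*Proof.* Comparison on $\mathbb B_{r/2}$ gives
$$d(m(x,r),m(x,r/2))\le C\varepsilon.\tag{12}$$
By (2), (11) and (12), $d(m(x,2^{-j}r_0),h)\le Cr_0^{-n}(L+1)+Cj\varepsilon$. After replacing $r_0$ by $2^{-j}r_0$ for a large $j$, we may therefore assume
$$d(m(x,r_0),h)\le\log\Lambda_1,\qquad r_0^2\Lambda_1^3\le\varepsilon$$
for some $\Lambda_1\ge1$. Then $r^2e^{d(m(x,r),h)}\le\varepsilon$ for all our radii $r$.

Let $v\in\mathbb B_r$ and $y=\exp_xv$. On $\mathbb B_r\subset T_yM$ write $\exp_y=\exp_x\circ\psi$, with $\psi(0)=v$. Then $D\psi=(I+O(r^2))D\psi(0)$, and $D\psi(0)$ is an isometry up to $O(r^2)$. A matrix $I+O(r^2)$ moves $m=m(x,r)$ a $d$-distance at most $Cr^2e^{d(m,h)}\le C\varepsilon$. Since $\psi(\mathbb B_r)\cap\mathbb B_r$ has volume at least $cr^n$, comparison on this set gives
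$$d\big((D_v\exp_x)^*m(y,r),\,m(x,r)\big)\le C\varepsilon.\tag{13}$$

Let $\tau(x,r)$ be $r^2$ times the least eigenvalue of $m(x,r)$. The largest $m$-ball in $\mathbb B_r$ is $\{m(v,v)<\tau\}$. By (12),
$$3\le\tau(x,r)/\tau(x,r/2)\le5.$$
For $t\le T:=r_0^2/\Lambda_1$, let $r(x,t)$ be the least of our radii with $\tau(x,r)\ge t$. Define $A_t(x)=m(x,r(x,t))$. Since $t\le\tau(x,r(x,t))<5t$, condition (F2) holds with $C\varepsilon$.

For (F1), let $z\in B_1$, $v=\iota z$, $y=\exp_xv$ and $r=r(x,t)$. Then $v\in\mathbb B_r$, and (13) gives $\tau(y,r)\in[t/2,10t]$. Hence $r(y,st)/r\in[1/C,C]$ for $s\in[\frac12,1]$. Now (12) and (13) give (F1) with $C\varepsilon$.

Finally, $r(x,T)=2^{-j}r_0$ with $3^j\le\Lambda_1^2$. So $d(A_T,h)\le2\log\Lambda_1$ by (12). Take $\Lambda=\Lambda_1^2$; then $T\Lambda^2\le\varepsilon$. ∎

**Proof of Theorem C.** Put $\kappa=\varepsilon/(1+\log K)$. For $r\le r_0/\sqrt n$, choose $m$ with $\operatorname{avg}_{\mathbb B_r}d(G_x,m)\le2\kappa$. The scalar function $f=d(G_x,m)$ has mean oscillation at most $2\kappa$ on every ball in $\mathbb B_{r_0}$. The John–Nirenberg inequality [6] gives
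$$|\{f>k\}\cap\mathbb B_r|\le C|\mathbb B_r|e^{-ck/\kappa}.$$
Integrating in $k$, for every $E\subset\mathbb B_r$ of positive measure,
$$\operatorname{avg}_Ef^2\le C\kappa^2\big(1+\log(|\mathbb B_r|/|E|)\big)^2.$$
The inner product $m$ is close to a value of $G_x$, so its eigenvalue ratio is at most $CK$. For both sets in Lemma 6 we therefore have $|\mathbb B_r|/|E|\le(CK)^{n/2}$. The lemma applies with $C\varepsilon$. ∎

For Sobolev functions there is no logarithmic loss. The next lemma is an instance of Adams' trace inequality [1]; we give a direct proof.

**Lemma 7.** Let $E\subset B_r\subset\mathbb R^n$ be an ellipsoid centred at $0$ whose longest semi-axis is $r$. For $f\in W^{1,n}(B_r)$,
$$\operatorname{avg}_E|f-\operatorname{avg}_{B_r}f|^n\le C\int_{B_r}|\partial f|^n.$$

*Proof.* Take $r=1$, with the longest axis in the first coordinate direction. For a.e. $y$, the standard potential estimate and Hölder's inequality give
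$$|f(y)-\operatorname{avg}_{B_1}f|^n\le C\Big(\int_{B_1}\frac{|\partial f(\xi)|}{|\xi-y|^{n-1}}d\xi\Big)^n\le C\int_{B_1}\frac{|\partial f(\xi)|^n}{|\xi-y|^{1/2}}d\xi.$$
Here we used that $|\xi|^{-n+1/(2n-2)}$ is locally integrable. Under normalized measure on $E$, the coordinate $y_1$ has density $c(1-y_1^2)^{(n-1)/2}$. So $\operatorname{avg}_{y\in E}|\xi_1-y_1|^{-1/2}\le C$, and we may average over $y\in E$. ∎

**Flatness in Theorem B.** On almost every line, $G_x$ and $G_x^{-1}$ are absolutely continuous. So $d$-distances along such a line are bounded by integrals of $|\partial G_x|_{G_x}$, where the derivative index is measured with $h_x$.

Let $f=d(g_0,h)\circ\exp_x$. By (11), $f$ has mean at most $CL$ on $\mathbb B_1$, and $\|\partial f\|_{L^n(\mathbb B_1)}\le C\varepsilon$. The Poincaré and Trudinger inequalities [5, §7.8] give $\|e^f\|_{L^n(\mathbb B_1)}\le Ce^{CL}$. The Christoffel symbols in normal coordinates are $O(|v|)$, so
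$$|\partial G_x|_{G_x}\le C|X(g_0)|_h\circ\exp_x+C|v|e^f.$$
For $r_0=\varepsilon e^{-CL}$, the right side has $L^n(\mathbb B_{r_0})$ norm at most $C\varepsilon$.

For $r\le r_0$, integration along segments shows that $d(G_x(v),G_x(v'))$ has mean at most $C\varepsilon$ over $\mathbb B_r\times\mathbb B_r$. So some $m=G_x(v')$ satisfies $\operatorname{avg}_{\mathbb B_r}d(G_x,m)\le C\varepsilon$. Lemma 7, applied to $d(G_x,m)$, verifies both hypotheses of Lemma 6 with $C\varepsilon$. ∎

## 8. The Sobolev estimates in Theorem B

In Steps 1 and 2, assume also that $g_0$ is smooth and equals $h$ outside a compact set. By (F2), $d(A_t,g_0)\le C\varepsilon$ for small $t$. So by Theorem A(e), our solution agrees with the classical one for a short time. Hence all its derivatives are bounded on $M\times[0,T]$.

Put $\lambda(t)=\sup_Me^{d(g(t),h)}\le C\Lambda(T/t)^{C\varepsilon}$. Write $\tilde\Box=\partial_t-\tilde\nabla_a(g^{ab}\tilde\nabla_b\,\cdot\,)$ and $\mathsf q=|\tilde\nabla g|_g$. Integrals over $M$ use the volume of $h$.

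**Step 1: a bounded weight.** Let $\varphi\ge0$ be the bounded solution of $\tilde\Box\varphi=\mathsf q^2$ with $\varphi(0)=0$. We claim that $\omega:=\sup\varphi\le C\varepsilon$.

In a chart, put $q=|\partial\hat g|+\sqrt\varepsilon$. On the sets $V_s$ of Section 6 we have $|\Box\varphi|\le C(q|\partial\varphi|+q^2)$. Also $\int_0^1\int_{V_s}q^2\le C\varepsilon$ by Theorem A(c). The computation (10) applies to $w=\varphi$, with the extra term $C\int_{V_s}q^2\varphi$. As in Section 6, it gives
$$\int_{B_{1/2}}\varphi(s)^2\le C\varepsilon(\omega^2+\omega).$$
On $B_{3/4}\times[\frac34,1]$ we have $q^2\le C\varepsilon$, so $\Box\varphi^2\le C(\varphi^2+\varepsilon^2)$. By (8), $\omega^2\le C\varepsilon(\omega^2+\omega+\varepsilon)$, which proves the claim.

It follows that $\Theta=1+\sqrt\varepsilon\,e^{-\varphi/\varepsilon}$ satisfies $1\le\Theta\le2$ and
$$\tilde\Box\Theta\le-c\,\varepsilon^{-1/2}\big(\mathsf q^2+|\tilde\nabla\Theta|_g^2\big).\tag{14}$$

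**Step 2: the gradient estimate.** Let $w_e=\tilde\nabla_eg$. Measure the index $e$ with $h$ and all other indices with $g$, so that $u:=|w|=|X(g)|_h$.

Equation (1) has the form
$$\tilde\Box g=g^{-1}*g^{-1}*\tilde\nabla g*\tilde\nabla g+g^{-1}*g*\mathrm{Rm}(h),$$
where the first term involves no contraction with $h$. Differentiating gives $\tilde\Box w=\tilde\nabla_af^a+f^0$, where $f^a_e=(\tilde\nabla_eg^{ab})\tilde\nabla_bg$ and
$$|f|\le C\mathsf qu,\qquad|f^0|\le C(\mathsf q|\tilde\nabla w|+\mathsf q^2u)+C\lambda^N(1+u).$$
Here $N$ is a universal exponent, and the last term bounds all terms involving the curvature of $h$.

Regard $U=u^n$ as a $C^2$ function of $(g,w)$. Its Hessian in $w$ is at least $cu^{n-2}$. In our norms, its derivatives of total order at most two, of which $j$ are in $w$, are bounded by $Cu^{n-j}$. The chain rule and Young's inequality give
$$\tilde\Box U\le\tilde\nabla_aJ^a-cu^{n-2}|\tilde\nabla w|^2+C\mathsf q^2U+C\lambda^N(1+U),$$
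where $J^a=\partial_wU\cdot f^a$. Moreover,
$$|J|_g+|\tilde\nabla U|_g\le C(u^{n-1}|\tilde\nabla w|+\mathsf qU).$$

Let $\eta\ge0$ be a compactly supported Lipschitz function, and differentiate $\int\eta^2\Theta U$. After integration by parts, the cross terms are bounded by
$$C(\eta^2|\tilde\nabla\Theta|_g+\eta|\tilde\nabla\eta|_g)(u^{n-1}|\tilde\nabla w|+\mathsf qU)+C\eta U|\tilde\nabla\eta|_g|\tilde\nabla\Theta|_g.$$
For small $\varepsilon$, the term $-cu^{n-2}|\tilde\nabla w|^2$ and (14) absorb these terms and $C\eta^2\mathsf q^2U$, up to a remainder $C|\tilde\nabla\eta|_g^2U$. Hence
$$\frac d{dt}\int\eta^2\Theta U\le C\lambda^N\int(\eta^2+|\tilde\nabla\eta|_h^2)(1+U).\tag{15}$$

By volume comparison, $y(t)=\sup_x\operatorname{avg}_{B_h(x,1)}U(t)$ satisfies
$$y(t)\le C\varepsilon^n+C\int_0^t\lambda^N(1+y).$$
For small $\varepsilon$ we have $\int_0^t\lambda^N\le C\Lambda^N\sqrt{Tt}$. So $y(t)\le C\varepsilon^n$ for $t\le T'(n,L,\varepsilon)$.

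Since $\mathsf q^2\le\lambda u^2$, testing the equation for $\varphi$ with $\eta^2\varphi$ also gives, for $t\le T'$,
$$\int\eta^2\varphi(t)^2\le C_\eta\Lambda\sqrt{Tt}.\tag{16}$$

**Step 3: general data.** Write $g_0=\exp S$ relative to $h$. Take compactly supported cutoffs $0\le\theta_j\le1$ that equal $1$ on an exhaustion of $M$ and satisfy $|\tilde\nabla\theta_j|\le j^{-2}$. Consider the metrics
$$\exp\big(\theta_j\min(1,j/|S|)\,S\big).$$
The positive matrices with metric $|\dot A|_A$ form a Hadamard manifold. There, radial contractions and projections onto balls are $1$-Lipschitz. So these metrics satisfy $|X|_h\le|X(g_0)|_h+1/j$, and they satisfy (2). They are bi-Lipschitz to $h$ and equal $h$ outside a compact set.

Mollifying gives smooth metrics $g_{0,j}\to g_0$ locally in measure. For large $j$ they satisfy the hypotheses with $2\varepsilon$ and $L+1$. We can also arrange that, for every $\eta$,
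$$\limsup_j\int\eta^2|X(g_{0,j})|^n\le\int\eta^2|X(g_0)|^n.$$

A subsequence of their flows $g_j$ converges smoothly for $t>0$ to a solution $g_\infty$. Let $F$ be a smooth compactly supported function on the bundle of inner products. Integration by parts and Step 2 give $|\frac d{dt}\int F(g_j)|\le C_F$ for $t\le T'$. Hence $\int F(g_\infty(t))\to\int F(g_0)$ as $t\to0$. By Lusin's theorem, this convergence for all $F$ implies that $g_\infty(t)\to g_0$ locally in measure.

By Tychonoff's theorem, the models of the $g_{0,j}$ have a pointwise cluster point. Conditions (F1) and (F2) pass to it, so it is a model of $g_0$. It lies within $C\varepsilon$ of $g_\infty$. By Theorem A(e), $g_\infty=g$. This proves the $L^n$ bound on $X(g(t))$.

**Step 4: strong convergence.** Let $t_k\to0$. Put $X_k=X(g(t_k))$ and $X_0=X(g_0)$. The $X_k$ are bounded in $L^n_{\rm loc}$. We have $\tilde\nabla g=g^{1/2}Xg^{1/2}$, and $g(t_k)^{1/2}\to g_0^{1/2}$ in $L^4_{\rm loc}$. Hence $X_k\rightharpoonup X_0$.

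Choose $j_k\to\infty$ so that $X(g_{j_k}(t_k))-X_k\to0$ in $L^n_{\rm loc}$. Let $\Theta_j$ be the weight for $g_j$, and put $\zeta_k=\Theta_{j_k}(t_k)/(1+\sqrt\varepsilon)\in[\frac12,1]$. By (16), $\zeta_k\to1$ locally in measure. So $\zeta_k^{1/n}X_k\rightharpoonup X_0$ as well. By (15),
$$\limsup_k\int\eta^2\zeta_k|X_k|^n\le\int\eta^2|X_0|^n.$$
Uniform convexity of $L^n$ gives $\zeta_k^{1/n}X_k\to X_0$ in $L^n_{\rm loc}$. Hence $X_k\to X_0$ in $L^n_{\rm loc}$. This completes the proof of Theorem B. ∎

## 9. Proof of Theorem D

(i) In a chart, the chain rule of Section 3 gives $|\Box F_I(\hat g)|\le C(e(\hat g)+F_I(\hat g)+\varepsilon^2)$. Take $\eta\in C_c^\infty(B_{1/2})$ with $\eta=1$ on $B_{1/4}$, and put $y(s)=\int\eta^2F_I(\hat g(s))$. Using the second line of (7),
$$|y'|\le Cy+C\int_{B_{1/2}}e(\hat g)+C\varepsilon^2,\qquad y(1)\le C\varepsilon^2.$$
Gronwall's inequality backwards in time gives $\int_{B_{1/4}}\bar d(\hat g_0,I)^2\le C\varepsilon^2$. Cover $B_1$ by charts of the same scale and use (F1) and (3).

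(ii) We first show that there is $\ell(n)$ with the following property. No complete bounded-curvature Ricci flow on $[0,1]$ with $|\mathrm{Rm}|\le1/t$ starts from a metric containing the product $S^{n-2}\times[-\ell,\ell]^2$, where $S^{n-2}$ is the unit sphere.

Suppose such flows exist for $\ell\to\infty$. Chen's estimate [2, Theorem 3.1] says that, for such a flow, an initial bound $|\mathrm{Rm}|\le r^{-2}$ on $B(x,r)$ implies $|\mathrm{Rm}|(x,t)\le Cr^{-2}$ for all $t$. With Shi's local estimates, a subsequence converges to a complete bounded-curvature flow on $[0,1]$ starting from $S^{n-2}\times\mathbb R^2$. Its initial scalar curvature is $(n-2)(n-3)\ge n/2$. The inequality $(\partial_t-\Delta)R\ge\frac2nR^2$ then forces blow-up by time $1$, a contradiction.

Fix a smooth metric $\gamma$ on $\mathbb R^{n-1}$ that is Euclidean outside a compact set and contains $S^{n-2}\times[-\ell,\ell]$. Fix a smooth $\phi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\frac14,\infty)$. For large $K$ put
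$$\theta(x_n)=\phi\Big(\frac{\log(1/|x_n|)}{\log K}\Big),\qquad g_0=I_{n-1}+\theta(x_n)(\gamma-I_{n-1})+K\,dx_n^2.$$
This metric is smooth and constant outside a compact set. Its eigenvalue ratio is at most $CK$. Since $\theta=1$ for $|x_n|\le K^{-1/4}$, it contains $S^{n-2}\times[-\ell,\ell]^2$ once $K^{1/4}\ge\ell$.

We have $\|\theta\|_{\rm BMO}+\|\theta\|_{L^1}\le C/\log K$. On a cube of side $r$, the mean oscillation of $\theta\,(\gamma-I_{n-1})$ is therefore at most
$$C\|\theta\|_{\rm BMO}+C\min(r,1)\,r^{-1}\|\theta\|_{L^1}\le C/\log K.$$
The constant block $K\,dx_n^2$ does not affect $d$. So $g_0$ has mean oscillation at most $C/\log K$ on every ball.

The dilated metrics $g_0(x/r)$ obey the same bounds, and satisfy (2) with $L$ independent of $r$. Suppose Theorem C held with a factor $o(\log K)$. For a large fixed $K$, Theorem A would give all these metrics flows with $|\mathrm{Rm}|\le1/t$ on a common interval $[0,T]$. As in Section 8, these are classical solutions, so they are diffeomorphic to complete bounded-curvature Ricci flows. Taking $r^2=T$ and rescaling contradicts the choice of $\ell$. ∎
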